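\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\cs}{\ensuremath{\mathrm{\Omega}}}
\newcommand{\integral}[2]{\int\!{#1}\,\mathrm{d}{#2}}

\begin{document}

\title{Birkhoff's theorem for Martin-L\"of random points without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We prove that the Birkhoff averages of a nonnegative lower semicomputable function converge at every Martin-L\"of random point, for every computable measure-preserving transformation. This was known for ergodic transformations (Bienvenu, Day, Hoyrup, Mezhirov and Shen; Franklin, Greenberg, Miller and Ng) and, in general, for the smaller class of Oberwolfach random points (Miyabe, Nies and Zhang). By a theorem of Franklin and Towsner, the randomness assumption cannot be weakened. The proof goes through an effective packing theorem, which also applies to superadditive sequences.
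\medskip

We then show that the classical formula for the limit does not survive. There is a sequence, random for a computable stationary measure, whose frequencies define a non-ergodic measure, and whose trajectory stays in an effectively open set to which this measure gives probability less than~$1$.
\end{abstract}

\section{Introduction}

Consider a probability space $(X,\mu)$, a transformation $T\colon X\to X$ that preserves $\mu$, and an integrable function $f$. By Birkhoff's theorem, the averages
\[
\bar f_n(x)=\frac{f(x)+f(Tx)+\ldots+f(T^{n-1}x)}{n}
\]
converge for almost all $x$. Ergodicity plays no role in the existence of the limit. It matters only for its value, which is $\integral{f}{\mu}$ in the ergodic case, and in general is the integral of $f$ over the ergodic component of $x$.

Can ``almost all'' be replaced by ``all Martin-L\"of random'' when $\mu$ and $T$ are computable? For computable $f$, convergence at random points was proved by V'yugin~\cite{Vyu98}. Bienvenu, Day, Hoyrup, Mezhirov and Shen~\cite{BDHMS} treated all nonnegative \emph{lower semicomputable} functions, those for which the sets $\{f>r\}$ are effectively open uniformly in the rational $r$. The main case, indicators of effectively open sets, was settled independently by Franklin, Greenberg, Miller and Ng~\cite{FGMN}. Both papers assume that $T$ is ergodic, and the non-ergodic case is stated in~\cite{BDHMS} as an open problem.

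The problem was taken up by Franklin and Towsner~\cite{FT}. They showed that Martin-L\"of randomness is necessary for convergence and that weak $2$-randomness is sufficient. Miyabe, Nies and Zhang~\cite{MNZ} weakened the sufficient condition to Oberwolfach randomness, which is still strictly stronger than Martin-L\"of randomness. As far as we know this is the best previous result; see the recent overview in~\cite{Veltri}. The obstacle is that V'yugin's test counts the oscillations of the averages. When $f$ is only approximated from below, an oscillation seen at one stage may vanish at a later one.

In this paper we close the gap: Martin-L\"of randomness is sufficient for every computable measure-preserving transformation (Theorem~\ref{thm:main}).

We begin, in Section~\ref{sec:packing}, with a statement that does not mention averages. If infinitely many initial segments of a random trajectory have some enumerable property, then every long initial segment can be almost filled by disjoint segments with this property. This is an effective counterpart of the packing lemma of Ornstein and Weiss (see~\cite{Shields}).

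In Section~\ref{sec:birkhoff} we derive the ergodic theorem and the resulting characterization of randomness. We then extend the theorem to superadditive sequences, and to layerwise computable maps on computable probability spaces.

Section~\ref{sec:limit} is about the value of the limit. We show that at a random point it may differ from the integral over the measure defined by the trajectory, and that this measure need not be ergodic (Theorem~\ref{thm:example}). So ergodicity can be removed from the convergence part of the theorem of~\cite{BDHMS}, while the natural non-ergodic version of its formula for the limit is false.

\section{Packing along a random trajectory}\label{sec:packing}

Let $\mu$ be a computable probability measure on the Cantor space $\cs$. For a string $x$, the \emph{cylinder} $x\cs$ consists of its infinite extensions. Let $T$ be a partial computable map from $\cs$ to $\cs$ that is defined almost everywhere and preserves $\mu$. ``Random'' always means Martin-L\"of random.

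We use the standard \emph{conservation of randomness} (see, e.g.,~\cite{SUV}): a partial computable map that is defined $\mu$-almost everywhere is defined at all $\mu$-random points, the image measure is computable, and the images of $\mu$-random points are random for it. In particular, the set $D$ of points where all iterates of $T$ are defined has measure $1$ and contains all random points. A set is \emph{effectively open in $D$} if it is the intersection of $D$ with an effectively open set. Such sets can be used in Martin-L\"of tests in place of effectively open ones.

A \emph{segment} is a real interval $[i,i+n)$ with integers $i\ge0$ and $n\ge1$. We write $|\cdot|$ for the Lebesgue measure on the line.

\begin{theorem}\label{thm:packing}
Let $H_1,H_2,\ldots$ be uniformly effectively open sets. For $\omega\in D$, call a segment $[i,i+n)$ \emph{marked} if $T^i\omega\in H_n$. Assume that $\omega$ is random and that $[0,n)$ is marked for infinitely many $n$. Then for every $q<1$ and all sufficiently large $m$, the segment $[0,m)$ contains disjoint marked segments of total length greater than $qm$.
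\end{theorem}

Let us first explain the idea. A test should look for initial segments that are alternately marked and badly packed. It cannot recognize a badly packed segment, because new marks may always appear. So we let it judge a segment of length $m$ only by the marks found in $2m$ steps. This produces false alarms, but their measure is still small: the covering argument can be arranged so that a segment of length $m$ is confronted only with marks found by that time.

The covering technique comes from Hochman's proof of his upcrossing inequality~\cite[Sections 5 and 6]{Hochman}, which builds on Kalikow and Weiss~\cite{KW}. From there we take the use of intervals with maximal enlargements, the geometric growth of unions, and the final counting argument. The new ingredient is the link between length and enumeration time.

\subsection{A covering lemma}

We may assume that $q$ is a positive rational. Fix a rational $\varepsilon\in(0,1)$ so small that
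\[
\delta=1-(1+\varepsilon)^2q-4\varepsilon^2>0,
\]
and let $\rho=1-\delta/5$. Let $H_n^s$ be the finite union of cylinders enumerated into $H_n$ in $s$ steps. For a given $\omega\in D$, say that $[i,i+n)$ is \emph{$s$-marked} if $T^i\omega\in H_n^s$. An $s$-marked segment is also $s'$-marked for all $s'\ge s$. A segment $L$ of length $m$ is \emph{poor} if every family of disjoint $2m$-marked segments contained in $L$ has total length at most $qm$.

\begin{lemma}\label{lem:cover}
Fix $\omega\in D$. Consider finitely many triples of segments $I_t\subset J_t\subset L_t$, where the three segments of each triple have the same left endpoint. Assume that, for all $t$,
\[
|I_t|\le\varepsilon^2|J_t|,\qquad |J_t|\le\varepsilon^2|L_t|,
\]
the segment $J_t$ is $|L_t|$-marked, and $L_t$ is poor. Then
$\bigl|\bigcup_t I_t\bigr|\le\rho\,\bigl|\bigcup_t L_t\bigr|$.
\end{lemma}

\begin{proof}
For $L=[a,a+m)$ let $3L=[a-m,a+2m)$ and $5L=[a-2m,a+3m)$. Call one of the segments $L_t$ \emph{dominant} if $3L_t$ is not a proper subset of any $3L_{t'}$.

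(1) Let $L$ be a dominant segment of length $m$. We show that
\begin{equation}\label{eq:local}
\Bigl|L\cap\bigcup_t I_t\Bigr|\le(1-\delta)m.
\end{equation}
Suppose that $I_t$ meets $L$. Then $L_t$ meets $L$ too, and $|L_t|<2m$, since otherwise $3L$ would be a proper subset of $3L_t$. Hence $J_t$ is $2m$-marked and $|J_t|<2\varepsilon^2m$. If $J_t\not\subset L$, then $I_t\cap L$ lies within distance $2\varepsilon^2m$ of an endpoint of $L$. All such $t$ together contribute at most $4\varepsilon^2m$ to~\eqref{eq:local}.

Now consider only those $t$ for which $J_t=[a_t,a_t+n_t)$ is contained in $L$. All these $J_t$ are $2m$-marked. Let $P_t=[a_t-\varepsilon n_t,a_t]$, and let $P$ be the union of these closed intervals. We cover $P$ from left to right. Take the leftmost point $y\in P$ not yet covered, choose $t$ with $y\in P_t$, and add $[y,a_t+n_t)$ to the cover. This interval contains $J_t$ and has length at most $(1+\varepsilon)|J_t|$. The process terminates, since each interval has length at least $1$. The chosen intervals are disjoint, and therefore so are the corresponding $J_t$. As $L$ is poor,
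\[
|P|\le(1+\varepsilon)qm.
\]
If $Q$ is the connected component of $P$ that contains $P_t$, then $I_t$ starts in $Q$ and $|I_t|\le\varepsilon^2n_t\le\varepsilon|Q|$. So we cover all the $I_t$ under consideration by extending each component $Q$ to the right by $\varepsilon|Q|$. Their union thus has measure at most $(1+\varepsilon)^2qm$, and \eqref{eq:local} follows.

(2) Go through the dominant segments in order of decreasing length, and select each one that is disjoint from those selected before. Every dominant $L$ meets a selected $L^*$ with $|L^*|\ge|L|$, and then $3L\subset5L^*$. Every $L_t$ is contained in $3L$ for some dominant $L$. Hence the selected segments have total length at least $\frac15|\bigcup_tL_t|$. They are disjoint, and by~\eqref{eq:local} at least a $\delta$-fraction of each is outside $\bigcup_tI_t$. Since $\bigcup_tI_t\subset\bigcup_tL_t$, the lemma follows.\qed
\end{proof}

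\subsection{Constructing the test}

\begin{proof}[of Theorem~\ref{thm:packing}]
A \emph{$k$-chain} for a point of $D$ is a sequence of integers
\[
1=m_0<n_1<m_1<\ldots<n_k<m_k,
\]
each at most $\varepsilon^2$ times the next, such that $[0,n_j)$ is $m_j$-marked and $[0,m_j)$ is poor for $j=1,\ldots,k$. Let $W_k$ be the set of points of $D$ that have a $k$-chain. Whether given numbers form a chain can be decided from finitely many bits of finitely many iterates. So $W_k$ is effectively open in $D$, uniformly in $k$.

We claim that $\mu(W_k)\le\rho^k$. It is enough to prove this for the set $W_{k,N}$ of points that have a $k$-chain with $m_k\le N$, since these sets increase to $W_k$. Fix $\xi\in D$ and a positive integer $R$, and let
\[
Y=\{i\in\{0,\ldots,R-1\}\mid T^i\xi\in W_{k,N}\}.
\]
For each $i\in Y$ choose such a chain for $T^i\xi$, with terms $n_j(i)$ and $m_j(i)$. Being $s$-marked or poor means the same for $[0,n)$ with respect to $T^i\xi$ as for $[i,i+n)$ with respect to $\xi$. So for each $j=1,\ldots,k$, Lemma~\ref{lem:cover} applies to $\xi$ and the triples
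\[
[i,i+m_{j-1}(i))\subset[i,i+n_j(i))\subset[i,i+m_j(i)),\qquad i\in Y.
\]
Writing $Y_j=\bigcup_{i\in Y}[i,i+m_j(i))$, we get $|Y_{j-1}|\le\rho|Y_j|$. Therefore
\[
\#Y=|Y_0|\le\rho^k|Y_k|\le\rho^k(R+N).
\]
Integrate this over $\xi$. Since $T$ preserves $\mu$, the result is $R\,\mu(W_{k,N})\le\rho^k(R+N)$. Letting $R\to\infty$ proves the claim. Thus $\bigcap_kW_k$ contains no random point.

Now suppose that the conclusion of the theorem fails for $\omega$. A segment that cannot be packed as required even with all the marks is certainly poor, so $[0,m)$ is poor for infinitely many $m$. We build chains for $\omega$ by induction. Given $m_{j-1}$, choose $n_j\ge m_{j-1}/\varepsilon^2$ such that $[0,n_j)$ is marked. It is $s$-marked for some $s$. Then choose $m_j\ge\max(s,n_j/\varepsilon^2)$ such that $[0,m_j)$ is poor. This shows that $\omega\in W_k$ for all $k$, contrary to the randomness of $\omega$.\qed
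\end{proof}

\section{The ergodic theorem for all measure-preserving transformations}\label{sec:birkhoff}

\subsection{Convergence of the averages}

Theorem~\ref{thm:packing} passes from infinitely many lengths to all sufficiently large ones. This is what we need to compare the upper and lower limits of the averages.

\begin{theorem}\label{thm:main}
Let $\mu$ be a computable probability measure on $\cs$, and let $T$ be a computable, almost everywhere defined, $\mu$-preserving transformation, not necessarily ergodic. Let $f\colon\cs\to[0,+\infty]$ be lower semicomputable. Then for every Martin-L\"of random $\omega$ the limit
\[
\lim_{n\to\infty}\frac1n\sum_{k=0}^{n-1}f(T^k\omega)
\]
exists in $[0,+\infty]$. If $f$ is integrable, the limit is finite.
\end{theorem}

For the last claim we use the maximal ergodic theorem (see~\cite{Krengel}): the integral of an integrable function $g$ over the set $\{\xi\mid(\exists n)\,\bar g_n(\xi)>0\}$ is nonnegative.

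\begin{proof}
If $\limsup\bar f_n(\omega)=0$, there is nothing to prove. Otherwise take a rational $r$ with $0<r<\limsup\bar f_n(\omega)$. There are uniformly effectively open sets $H_n$ such that
\[
H_n\cap D=\{\xi\in D\mid\bar f_n(\xi)>r\}.
\]
Then $[0,n)$ is marked for infinitely many $n$, and the sum of $f(T^k\omega)$ over the integers $k$ in a marked segment $J$ exceeds $r|J|$. Let $0<q<1$. Since $f\ge0$, Theorem~\ref{thm:packing} gives $\bar f_m(\omega)\ge rq$ for all large $m$. As $q$ and $r$ were arbitrary, $\liminf\bar f_n(\omega)\ge\limsup\bar f_n(\omega)$.

Now let $f$ be integrable, and let $C$ be an integer greater than its integral. The sets $\{\xi\in D\mid(\exists n)\,\bar f_n(\xi)>2^kC\}$ are uniformly effectively open in $D$. The maximal ergodic theorem for $g=f-2^kC$ bounds their measures by $2^{-k}$. So $\omega$ is outside one of them, and its averages are bounded.\qed
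\end{proof}

By linearity, the averages converge at random points also for the difference of two integrable functions of this kind. In particular, a random trajectory visits every finite Boolean combination of effectively open sets with a limiting frequency.

We can also apply the theorem to a universal integrable randomness test. It is asked in~\cite{BDHMS} whether its averages along a random trajectory are bounded in the non-ergodic case. They are (this much needs only the maximal ergodic theorem), and we now know that they converge.

Franklin and Towsner~\cite{FT} proved that for every sequence that is not random for the uniform measure, there are a computable measure-preserving transformation and a computable set for which the averages at this sequence do not converge. Together with Theorem~\ref{thm:main}, this settles the one case left open in their classification.

\begin{corollary}
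For the uniform measure, a sequence $\omega$ is Martin-L\"of random if and only if $\bar f_n(\omega)$ converges for every computable, almost everywhere defined, measure-preserving $T$ and every integrable lower semicomputable $f\ge0$.
\end{corollary}

\subsection{Superadditive sequences}

The proof used additivity of the sums only as an inequality. So it also gives an effective version of Kingman's theorem.

\begin{theorem}\label{thm:kingman}
Let $\mu$ and $T$ be as in Theorem~\ref{thm:main}. Let $F_n\colon D\to[0,+\infty]$ be functions such that the sets $\{F_n>r\}$ are effectively open in $D$, uniformly in $n$ and the rational $r$. Assume that
\[
F_{n+m}(\xi)\ge F_n(\xi)+F_m(T^n\xi)
\]
for all $n,m\ge1$ and $\xi\in D$. Then $F_n(\omega)/n$ has a limit in $[0,+\infty]$ for every random $\omega$.
\end{theorem}

(For computable $F_n$ this follows from Hochman's inequality~\cite[Theorem 1.2]{Hochman}.)

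\begin{proof}
For a rational $r$ with $0<r<\limsup F_n(\omega)/n$, take $H_n$ such that $H_n\cap D=\{F_n>rn\}$. Suppose that $[0,m)$ contains disjoint marked segments of total length greater than $qm$. Split $[0,m)$ into these segments and the gaps they leave. Superadditivity and nonnegativity give $F_m(\omega)\ge rqm$, and we conclude as before.\qed
\end{proof}

\subsection{Other spaces and layerwise computable maps}

The ergodic result of~\cite{BDHMS} holds on every computable probability space $(X,\mu)$ and for \emph{layerwise computable} maps. These are the maps that are computable on the complement of the $k$-th level of a universal test, uniformly in $k$. Theorem~\ref{thm:main} extends to this setting too. We need three facts due to Hoyrup and Rojas~\cite{HR1,HR2,HR3}.

\begin{itemize}
\item There is a sequence of open balls $B_0,B_1,\ldots$ whose indicators are uniformly layerwise computable, such that every effectively open set is, uniformly, the union of an enumerable family of these balls.
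\item If $h$ and $T$ are layerwise computable and $T$ preserves $\mu$, then $h\circ T^i$ is layerwise computable, uniformly in $h$ and $i$.
\item The image of $\mu$ under a layerwise computable map is computable, and random points are mapped to random points.
\end{itemize}

\begin{theorem}
Let $(X,\mu)$ be a computable probability space, let $T$ be layerwise computable and $\mu$-preserving, and let $f\colon X\to[0,+\infty]$ be lower semicomputable. Then $\bar f_n(x)$ has a limit for every random $x$. The limit is finite if $f$ is integrable.
\end{theorem}

\begin{proof}
Map $x$ to the array $\Psi(x)$ whose $(i,j)$-entry is $\chi_{B_j}(T^ix)$. The space of binary arrays is a copy of $\cs$, and $\Psi$ is layerwise computable. So the image measure is computable, and $\Psi(x)$ is random whenever $x$ is. Let $S$ be the shift in the index $i$. Then $\Psi\circ T=S\circ\Psi$, so $S$ preserves the image measure.

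There is an enumerable set $A$ of pairs $(j,r)$, with $r$ a positive rational, such that $f(x)=\sup\{r\mid(j,r)\in A,\ x\in B_j\}$, where $\sup\varnothing=0$. The function
\[
g(\xi)=\sup\{r\mid(j,r)\in A,\ \xi_{0,j}=1\}
\]
on arrays is lower semicomputable, and $g\circ\Psi=f$. It remains to apply Theorem~\ref{thm:main} to $S$, $g$ and $\Psi(x)$.\qed
\end{proof}

\section{The value of the limit: a random point with non-ergodic frequencies}\label{sec:limit}

In this section $T$ is the left shift on $\cs$. If $\omega$ is random for a computable shift-invariant measure, every string $x$ has a limiting frequency $\nu_\omega(x\cs)$ in $\omega$. These frequencies define a shift-invariant probability measure $\nu_\omega$. Approximating a lower semicomputable $f\ge0$ from below by functions of finitely many bits, we see that
\[
\lim_{n\to\infty}\bar f_n(\omega)\ge\integral{f}{\nu_\omega}.
\]
For almost every $\omega$ we have equality, and $\nu_\omega$ is ergodic: it is the ergodic component of $\omega$. Hoyrup~\cite{Hoy11,Hoy13} studied whether every random point is random for an ergodic component, and obtained positive answers under additional assumptions on the measure. In general, both the equality and the ergodicity can fail.

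\begin{theorem}\label{thm:example}
There are a computable shift-invariant measure $\mu$ on $\cs$ and a $\mu$-random sequence $\omega$ such that
\[
0<\nu_\omega(\{000\ldots\})<1.
\]
\end{theorem}

Since $000\ldots$ is a fixed point, $\nu_\omega$ is not ergodic. Moreover, $\omega$ has infinitely many ones, so its whole trajectory lies in the effectively open set $U=\cs\setminus\{000\ldots\}$. The averages of $\chi_U$ are all equal to $1$, while $\nu_\omega(U)<1$.

The construction is a variant of cutting and stacking, driven by the approximations of a lower semicomputable random real. Such a real was used in a related way by Bauwens~\cite{Bauwens}, to show that van Lambalgen's theorem fails for non-computable conditional measures. The usual van Lambalgen theorem~\cite{vL} will be needed below: if $\xi$ is random and $\eta$ is random relative to $\xi$, then the pair $(\xi,\eta)$ is random (all for uniform measures).

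\subsection{Cutting and gluing}

Let $X=\{0,1\}\times\cs\times\cs$. The first coordinate of a point is its \emph{colour}. Let $\lambda$ be the uniform measure on $X$, scaled so that each colour has mass~$1$.

A \emph{box} is a set $\{e\}\times u\cs\times v\cs$, and the point $(e,uy,vz)$ has \emph{position} $(y,z)$ in this box. A \emph{bundle} is a finite nonempty family of disjoint boxes; when speaking of mass or inclusion we identify it with their union. A \emph{configuration} is a partition of $X$ into finitely many bundles.

The \emph{class} of a point in a bundle $C$ consists of the points that have the same position, one in each box of $C$. A configuration defines a Markov kernel: from a point of $C$, jump to the point of its class that lies in the box $b$ with probability $\lambda(b)/\lambda(C)$. This kernel preserves $\lambda$, because inside a bundle the box and the position are independent.

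We use two operations. To \emph{cut} a bundle is to replace it by two bundles, obtained by appending $0$, respectively $1$, to the strings $u$ of all its boxes (or to the strings $v$ of all its boxes). This changes neither the classes nor the kernel. To \emph{glue} several bundles is to unite them into one family. This can only enlarge the classes.

We start with two bundles, each consisting of a single box $\{e\}\times\cs\times\cs$, and perform finitely many operations at each step. Let $E_s$ be the kernel after $s$ steps. For $s\le t$, each class of $E_t$ is a union of classes of $E_s$, and on each of these the weights of $E_t$ are proportional to those of $E_s$. Hence
\begin{equation}\label{eq:nested}
E_sE_t=E_tE_s=E_t\qquad(s\le t).
\end{equation}
Let $Z_t$ be the set of points of colour $0$ whose class after $t$ steps is still a singleton. These points are not moved by $E_0,\ldots,E_t$.

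\begin{lemma}\label{lem:construction}
There are a computable sequence of steps and a point $p\in X$ of colour~$1$, random for $\lambda/2$, such that for every $t$
\[
\liminf_{s\to\infty}E_s(p,Z_t)\ge1/4.
\]
\end{lemma}

Let us first see how the theorem follows.

\begin{proof}[of Theorem~\ref{thm:example}]
Consider the following Markov chain $x_0,x_1,\ldots$ in $X$. At time $n\ge1$ we draw a level $l_n$, independently of the past, with $\Pr[l_n=s]=2^{-s-1}$ for $s\ge0$. Then we move from $x_{n-1}$ according to $E_{l_n}$. Let $\omega$ be the sequence of colours of $x_0,x_1,\ldots$, and let $\mu$ be its distribution when $x_0$ has distribution $\lambda/2$. All the kernels preserve $\lambda$, so $\mu$ is shift-invariant.

All transition probabilities of the $E_s$ are rational and can be computed. So $\omega$ is obtained from $x_0$ and a sequence $\xi$ of fair coin tosses by an almost everywhere defined computable map, and $\mu$ is computable. Almost every $\xi$ is random relative to $p$. By van Lambalgen's theorem and conservation of randomness, the chain \emph{started at $p$} therefore produces a $\mu$-random $\omega$ almost surely. From now on, probabilities refer to this starting point.

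By~\eqref{eq:nested}, the distribution of $x_n$ given the levels is $E_{\max(l_1,\ldots,l_n)}(p,\cdot)$. The maximum tends to infinity almost surely, so $\liminf_n\Pr[x_n\in Z_t]\ge1/4$ for every $t$. If $x_n\in Z_t$ and the next $k-1$ levels are at most $t$, the chain does not move during these steps. Hence
\[
\liminf_{n\to\infty}\Pr[\omega_n\ldots\omega_{n+k-1}=0^k]\ge\tfrac14(1-k2^{-t}).
\]
Since $t$ is arbitrary, the left-hand side is at least $1/4$. Averaging over $n$ and using bounded convergence, we see that $\nu_\omega(0^k\cs)$ has expectation at least $1/4$. Letting $k\to\infty$, we get the same bound for $\nu_\omega(\{000\ldots\})$. So there is a $\mu$-random $\omega$ that starts with $1$ and satisfies $\nu_\omega(\{000\ldots\})>0$.

It remains to check that ones have positive frequency in this $\omega$. Let $G_k$ be the effectively open set of sequences that have a nonempty prefix in which the fraction of ones is less than $2^{-k}$. The maximal ergodic theorem for $g=2^{-k}-\chi_{1\cs}$ gives $\mu(G_k\cap1\cs)\le2^{-k}$. So the sets $G_k\cap1\cs$ form a test, and $\omega\notin G_k$ for some $k$. Then $\nu_\omega(1\cs)\ge2^{-k}$.\qed
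\end{proof}

\subsection{The construction}

We now prove Lemma~\ref{lem:construction}. The point will be $p=(1,\alpha,\beta)$, where $\alpha$ is approximated from the left, and $\beta$ is approximated from the left with oracle $\alpha$. When the approximation to $\alpha$ enters $w1\cs$, the bundles reserved for $w0\cs$ are no longer needed, and we glue pieces of them to the candidates for $p$. The supply is limited, so we favour the candidates close to the current approximation to $\beta$.

Strings of equal length are compared lexicographically. We write $y{\restriction}k$ for the prefix of $y$ of length $k$, $v^-$ for the string $v$ without its last bit, and $\Lambda$ for the empty string.

\paragraph{The point.}
Let $V^y$ be the first level of a universal oracle Martin-L\"of test. For every oracle $y$, it has uniform measure at most $1/2$ and contains all sequences that are not random relative to $y$. For a string $w$, let $V^w$ be the union of the cylinders $x\cs$ with $|x|\le|w|$ that are enumerated in $|w|$ steps using only the oracle bits in $w$. Let $z_w$ be the least string of length $|w|$ whose cylinder is disjoint from $V^w$. Since $V^w$ grows when $w$ is extended,
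\begin{equation}\label{eq:mono}
z_w\le z_u{\restriction}|w|\quad\text{whenever $u$ extends $w$.}
\end{equation}
Let $z^y$ be the leftmost sequence outside $V^y$. Then $z_{y\restriction k}\le z^y{\restriction}k$ for all $k$. By compactness, each cylinder to the left of $z^y$ is contained in some $V^{y\restriction k}$. So the length of the common prefix of $z_{y\restriction k}$ and $z^y$ tends to infinity.

Put $\alpha=z^{000\ldots}$ and $\beta=z^\alpha$. By van Lambalgen's theorem, $p=(1,\alpha,\beta)$ is random.

\paragraph{The order of the steps.}
For $k=0,1,2,\ldots$, list those prefixes of $z_{0^k}$ that have not been listed before, shortest first. Step $s\ge1$ of the construction treats the $s$-th string in this computable list. All prefixes of $\alpha$ appear in it, and each string appears after its proper prefixes. By~\eqref{eq:mono}, no string appears after a string that branches off to its right. This has the following consequence.
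\begin{quote}
$(*)$ If $w0$ is listed, it comes immediately after $w$. If $w1$ is listed, only $w0$ and its extensions can appear between $w$ and $w1$.
\end{quote}
Indeed, a string listed between $w$ and its child $u$ is neither a prefix of $w$ nor to the left of $w$, and it is neither an extension of $u$ nor to the right of $u$.

\paragraph{The weights.}
A string $v$ of length $|u|$ is \emph{alive} for $u$ if $v\ge z_u$. Let $c(u,v)$ be the length of the longest common prefix of $v$ and $z_u$. If $u\ne\Lambda$ and $v$ is alive for $u$, then $z_{u^-}\le(z_u)^-\le v^-$. So $v^-$ is alive for $u^-$, and $c(u^-,v^-)\le c(u,v)$.

For $v$ alive for $u$ we define $d(u,v)$ by $d(\Lambda,\Lambda)=0$ and
\[
d(w0,v)=d(w,v^-),\qquad d(w1,v)=c(w1,v).
\]
By induction, $d(u^-,v^-)\le d(u,v)\le c(u,v)$. For $1\le j\le|u|$, exactly $2^{|u|-j}$ strings of length $|u|$ share their first $j$ bits with $z_u$. Hence
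\begin{equation}\label{eq:budget}
\sum_{v\text{ alive for }u}d(u,v)\le2^{|u|}.
\end{equation}

\paragraph{The steps.}
The step for a string $u$ has two phases. After the first phase, the configuration will contain the following distinct bundles, whose union we denote by $\Theta(u)$:
\begin{itemize}
\item a bundle $B(u)$ that consists of the single box $\{0\}\times u\cs\times\cs$;
\item for each $v$ alive for $u$, a bundle $C(u,v)$ that has $\{1\}\times u\cs\times v\cs$ among its boxes and satisfies
\begin{equation}\label{eq:mass}
\lambda(C(u,v))\le(1+2d(u,v))\,4^{-|u|}.
\end{equation}
\end{itemize}
For $u=\Lambda$ the initial configuration already has this form, and the first phase is empty.

The \emph{second phase} for a string $w$ prepares the bundles for its children. We cut $B(w)$ into $B(w0)$ and $B(w1)$. We cut each $C(w,v)$ into four bundles $C'(wa,vb)$ of equal mass, where $a,b\in\{0,1\}$ and $C'(wa,vb)$ has the box $\{1\}\times wa\cs\times vb\cs$. The \emph{reserve} $R(u)$ of a child $u$ is the union of $B(u)$ and of all $C'(u,v)$ with $v$ alive for $u$. The two reserves are disjoint subsets of $\Theta(w)$. By~\eqref{eq:mass},
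\[
\lambda(C'(u,v))\le(1+2d(w,v^-))\,4^{-|u|}.
\]
Since $d(w,v^-)\le d(u,v)$, inequality~\eqref{eq:budget} gives
\begin{equation}\label{eq:reserve}
\lambda(R(u))\le2^{-|u|}+(2^{|u|}+2\cdot2^{|u|})\,4^{-|u|}=4\cdot2^{-|u|}.
\end{equation}

The \emph{first phase} for $u=w0$ changes nothing: we put $C(u,v)=C'(u,v)$. Thus $\Theta(w0)=R(w0)$.

In the \emph{first phase} for $u=w1$, we take all current bundles inside $R(w0)$ and cut each of them into $2^{|u|+1}$ equal pieces. We form $2^{|u|+1}$ disjoint \emph{portions}, each containing one piece of every such bundle. By~\eqref{eq:reserve}, a portion has mass at most $2\cdot4^{-|u|}$. Every current box is either inside $B(w0)$ or disjoint from it, because $B(w0)$ was once a box and boxes are only subdivided. So in each portion the boxes inside $B(w0)$ have total mass exactly $\frac12\cdot4^{-|u|}$.

For every $v$ alive for $u$, we glue $d(u,v)-d(w,v^-)$ portions to $C'(u,v)$ and call the result $C(u,v)$. Different $v$ receive different portions; there are enough of them by~\eqref{eq:budget}. The bound on the mass of a portion gives~\eqref{eq:mass}.

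We have to check that the bundles used in a step are still available when it begins. In both cases the step for a child $u$ of $w$ touches only bundles inside $\Theta(w)$, and $\Theta(u)\subset\Theta(w)$. The step for $w0$ touches only bundles inside $\Theta(w0)=R(w0)$, and by induction the same holds for all extensions of $w0$. By $(*)$, when the step for a child $u$ begins, the bundles of $R(u)$ are therefore as the step for $w$ left them, and $R(w0)$ is still a union of bundles. So the construction is well defined, and it is computable.

\paragraph{Verification.}
Let $u_k=\alpha{\restriction}k$ and $v_k=\beta{\restriction}k$. The string $v_k$ is alive for $u_k$. Put $C_k=C(u_k,v_k)$ and $d_k=d(u_k,v_k)$. The sequence $d_k$ is nondecreasing. It tends to infinity, because $c(u_k,v_k)\to\infty$ and $\alpha$ has infinitely many ones.

Fix $t$, and let $N_k$ be $4^k$ times the total mass of those boxes of $C_k$ that are contained in $Z_t$. Let $k\ge t$. The step for $u_k$ has number greater than $t$, and during this step $B(u_k)$ is a bundle with a single box. Classes only grow, so $B(u_k)\subset Z_t$. Now $C_{k+1}$ consists of a quarter of $C_k$ and of $d_{k+1}-d_k$ portions. Each portion has boxes of total mass $\frac12\cdot4^{-k-1}$ inside $B(u_k0)\subset Z_t$. Hence $N_{k+1}\ge N_k+(d_{k+1}-d_k)/2$, and
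\[
N_k\ge(d_k-d_t)/2\qquad(k\ge t).
\]

From the end of the step for $u_k$ until the step for $u_{k+1}$ begins, $p$ lies in the bundle $C'(u_{k+1},v_{k+1})$, which is obtained from $C_k$ by cutting. So for all $s$ in this period, $E_s(p,\cdot)$ is the distribution defined by $C_k$. For $k\ge t$, inequality~\eqref{eq:mass} then gives
\[
E_s(p,Z_t)\ge\frac{N_k}{4^k\lambda(C_k)}\ge\frac{d_k-d_t}{2+4d_k}.
\]
As $s\to\infty$ we have $k\to\infty$, and the right-hand side tends to $1/4$. This proves Lemma~\ref{lem:construction}, and with it Theorem~\ref{thm:example}.\qed

\end{document}
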